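# THE EXACT LAW AND NONLINEAR SHAPE OF INFLOIDS IN A SELF-REPRODUCING UNIVERSE

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

Linde, Linde and Mezhlumian argued that in eternal chaotic inflation most of the volume with a given density at a given proper time lies at the centers of spherical wells, or infloids. Their calculation follows one worldline and averages over an ensemble of universes. We solve the corresponding problem in three-dimensional space, for slow-roll stochastic inflation with spatially correlated noise. For a general time parametrization we find the exact distribution of the whole field around a volume-typical point, and we prove that volume averages in a single universe converge to it. Volume weighting changes only the monopole of the noise. We then derive the nonlinear profile of the well, with an error bound that holds in all directions at once. In the weakly coupled theory $\lambda\phi^4/4$, the curvature perturbation at a large distance $r$ is $\kappa^{-1}\sinh(\kappa\ln r)-\ln r$, with $\kappa^2=8\sqrt\lambda/\pi$, on scales produced well below the threshold of self-reproduction. The known $\ln^3r$ law is the first term of this expression.

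## 1 Introduction

A statistically homogeneous universe need not look homogeneous from a typical point, if points are counted by physical volume. Inflation gives a striking example. A self-reproducing universe approaches a stationary regime in which most new volume is made at the highest available density [3]. Among regions that have a given low density at a given time, those which descended unusually fast therefore dominate. Linde, Linde and Mezhlumian [1,2] calculated the factor $n(\phi)$ by which the downward quantum jumps of these regions are amplified. They concluded that a typical point is the center of a deep spherical well.

Their calculation concerns the history of one point. The spatial conclusion rests on the sphericity of high Gaussian peaks [4] and on a picture of nested wells whose depths are added linearly. Three questions remain. What is the distribution of the surrounding field? Does it describe an individual universe, or only an average dominated by rare universes? What is the shape of the well when it is no longer a small perturbation?

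To our knowledge later work has not answered them. Volume-weighted histories of one worldline were studied further in [5], and global geometry was studied with independent Hubble domains in [6]. Spatial profiles in non-eternal stochastic inflation have been obtained by assuming spherical symmetry [7], on lattices [8] and on trees [9]. Closest in method is the identification of the reheating volume with Gaussian multiplicative chaos [10], which concerns a Gaussian, scale-invariant curvature perturbation. The infloid problem involves a nonlinear drift, absorbing boundaries, and a clock whose rate depends on the field.

We answer the three questions within the standard Langevin description. Several ideas are borrowed. In the theory of multiplicative chaos it is familiar that weighting at a point shifts a Gaussian field by its covariance [11]. Martingale limits and distinguished lines of descent come from branching processes [12], although our field has no branching property. Time reversal was applied to stochastic inflation in [13].

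Section 2 defines the model. Section 3 finds the law of the field around a typical point of a single universe. Section 4 bounds the error of the amplification factor of [1]. Section 5 derives the shape of infloids, and Section 6 evaluates it for the quartic potential. Section 7 discusses interpretation and limitations. Three auxiliary estimates are proved in the Appendix.

## 2 Self-Reproduction in Three Dimensions

Set $M_p=1$, so that $H^2=8\pi V/3$. Let $N$ count e-folds, and measure the field in units of its quantum jump, $dz=2\pi\,d\phi/H$. Primes denote $d/dz$. The coarse-grained field obeys [14,8]

$$
dz_N(x)=-b(z_N(x))\,dN+dW_N(x),\qquad
d\langle W(x),W(x')\rangle_N=K(e^N|x-x'|)\,dN, \tag{1}
$$

where $K(r)=\sin r/r$, and $W$ is centered Gaussian with independent increments in $N$. The unit of length is a fixed physical coarse-graining length, larger than the Hubble radius. The choice

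$$
b=\frac{2\pi V_{,\phi}}{3H^3}\Big(1-\frac{2V}{3}\Big) \tag{2}
$$

reproduces at each point the diffusion equation of [1], whose factor ordering accounts for the bracket. Well below the Planck density, $b^{-2}$ is the usual spectrum $\mathcal P_\zeta$ and $2b'$ is its tilt.

Inflation takes place in a bounded interval $I=(z_e,z_p)$, between the end of inflation and the Planck boundary. A worldline is *alive* until it first leaves $I$. A time parametrization is a clock $d\tau=\theta(z)\,dN$. Proper time has $\theta=1/H$.

We assume that $b$ and $\theta>0$ are smooth on $\bar I$ and that

$$|b'|\le \tfrac12 . \tag{3}$$

Both functions are continued as constants outside $I$, so that (1) defines the field everywhere. Initially $z=z_{\rm in}\in I$ at all points.

Let $\lambda_1$ be the principal eigenvalue, and $h>0$ the eigenfunction, of

$$
\tfrac12h''-bh'=qh,\qquad q=\lambda_1\theta-3,\qquad h(z_e)=h(z_p)=0 . \tag{4}
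$$

We assume self-reproduction, $\lambda_1>0$. Put $d\mu=\theta e^{-2\int b}dz$ and normalize $h$ by $\int h^2d\mu=\int h\,d\mu$. The stationary distribution of [3] is $\pi_1=h\mu/\int h\,d\mu$.

Let $N_t(x)$ be the e-fold at which the clock of $x$ reads $t$. The volume element at that time, divided by the overall growth, is

$$U_t(x)=e^{3N_t(x)-\lambda_1t}\,\mathbf 1\{x\text{ is alive at }N_t(x)\}.$$

The semigroup $P_tf(z)=\mathbb E_z[U_tf(z_{N_t})]$ is generated by a regular Sturm–Liouville operator. It is symmetric in $L^2(\mu)$, it fixes $h$, and its eigenfunction expansion gives

$$
P_t1\le C,\qquad P_t1\le C\,{\rm dist}(\cdot,\partial I)\ \ (t\ge1),\qquad P_tf\to\pi_1(f)\,h . \tag{5}
$$

The limit as $t\to\infty$ is uniform in $z$ and in $|f|\le1$.

## 3 Stationary Inflation Seen from a Typical Point

### 3.1 The limiting law

The field seen from the point $x$ at time $t$ is

$$Z^{x,t}_s(y)=z_{N_t(x)-s}\big(x+e^{-N_t(x)}y\big).$$

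Here $s$ counts e-folds into the past, and negative $s$ refers to the future. A *local observable* is a bounded functional $F(Z)$ that is uniformly continuous in the supremum norm on some compact set of $(s,y)$. For a bounded comoving region $D$ of volume $|D|>0$, put

$$\mathcal V_t(F)=\int_D U_t(x)\,F(Z^{x,t})\,d^3x .$$

Then $\mathcal V_t(F)/\mathcal V_t(1)$ is the average of $F$ over the inflating volume of one universe.

To describe the limit, let $B_s(y)$, $s\in\mathbb R$, be unweighted noise, with $B_0=0$ and covariance rate $K(e^{-s}|y-y'|)$. Define the amplification factor and the central history by

$$
n=\frac{h'}{h}-2b,\qquad dX_s=(b+n)(X_s)\,ds+dB_s(0),\qquad X_0=z_0,\quad s\ge0 . \tag{6}
$$

The process $X$ is the Doob transform of the killed diffusion by $h$, and it stays in $I$ because $P_th=h$. Let $Q_{z_0}$ be the law of the solution of

$$
dZ_s(y)=\Big[b(Z_s(y))+\mathbf 1_{s>0}\,K(e^{-s}|y|)\,n(X_s)\Big]ds+dB_s(y) \tag{7}
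$$

with $Z_s(y)-X_s=O(e^{-3s/4})$ as $s\to\infty$. The noise is additive, so (7) is an ordinary integral equation for each realization. Put $Q=\int Q_{z_0}\pi_1(dz_0)$.

**Theorem 1.** *There is a random variable $M\ge0$, with $\mathbb EM=|D|h(z_{\rm in})$ and $\mathbb E|M-\mathbb EM|\le C|D|^{5/6}$, such that for every local observable*

$$\mathcal V_t(F)\longrightarrow M\,Q(F)\quad\text{in }L^1\text{ as }t\to\infty . \tag{8}$$

On the event $M>0$, volume averages therefore converge in probability to $Q$. This event has positive probability for every $D$, and its complement has probability $O(|D|^{-1/6})$. Equation (7) says that the entire effect of volume weighting is one spherically symmetric force. No small-noise approximation is involved.

The rest of this section is the proof. Its constants may depend on the model, but not on $t$ or $D$.

### 3.2 Multipoles and the remote past

The noise at e-fold $N$ is white noise on the sphere of wave vectors $|k|=e^N$. Take its coefficients in the orthonormal basis $\sqrt{4\pi}\,i^lY_{lm}(\hat k)e^{ik\cdot x}$, with real $Y_{lm}$. For each $x$ these are independent standard Brownian motions $W^{lm}(x)$, with $W^{00}(x)=W(x)$ and

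$$dW_N(x+y)=\sum_{l,m}\sqrt{4\pi}\,Y_{lm}(\hat y)\,j_l(e^N|y|)\,dW^{lm}_N(x).$$

Both $U_t(x)$ and $N_t(x)$ depend only on the monopole. After weighting by $U_t(x)$, the multipoles with $l\ge1$ are therefore still independent Brownian motions. The same holds for the monopole after $N_t(x)$.

Write

$$X_s=Z_s(0),\qquad \delta_s=Z_s(y)-X_s,\qquad L=\max(0,\ln|y|),\qquad g_s=1-K(e^{-s}|y|).$$

Let $G_s(y)$ be the $l\ge1$ part of the noise accumulated over $(s,\infty)$. Subtracting the equations of the two worldlines gives

$$
\delta_s=f_s-\int_s^\infty\!\big[b(X_\sigma+\delta_\sigma)-b(X_\sigma)\big]d\sigma,\qquad
f_s=\int_s^\infty\! g_\sigma\big(dX_\sigma-b(X_\sigma)d\sigma\big)-G_s(y). \tag{9}
$$

This holds for (7). It also holds at finite $t$, with all integrals stopped at $N_t$.

We have $|g_s|+|\partial_sg_s|\le e^{-2(s-L)}$, and $X$ stays in $I$. Integration by parts gives

$$
\Big|\int_s^\infty g\,(dX-b\,d\sigma)\Big|\le C\big(|I|+\sup|b|\big)e^{-2(s-L)}, \tag{10}
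$$

with a numerical constant $C$. By (3), the right side of the first equation in (9) is a contraction, with constant $2/3$, in the norm $\sup_{s\ge L}e^{3s/4}|\delta_s|$. Hence, on $s\ge L$,

$$
|f_s|\le Ae^{-3(s-L)/4}\quad\Longrightarrow\quad|\delta_s|\le3Ae^{-3(s-L)/4}. \tag{11}
$$

Together with (10) and the bound (A1) on $G$, this proves existence and uniqueness for (7). It also shows that, for $r\ge1$,

$$\sup_{|y|\le r}|\delta_s|\le A_re^{-3s/4}\qquad(s\ge\ln r). \tag{12}$$

Here $A_r$ is finite and independent of the monopole, and its law does not depend on $t$.

Let $Z^T$ be the field driven by the same noise but started at $s=T$ from the homogeneous value $X_T$. By (3), (12) and Gronwall's inequality,

$$|Z_s-Z^T_s|\le A_re^{-T/4-s/2}\qquad(s\le T,\ |y|\le r\le e^T).$$

Replacing $F(Z)$ by $F(Z^T)$ thus changes $\mathcal V_t(F)$ in $L^1$, and changes $Q(F)$, by amounts that vanish as $T\to\infty$, uniformly in $t$.

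Now $Z^T$ is determined by the *record* consisting of $X_0$ and the multipole increments for $s\le T$. It is therefore enough to prove (8) for bounded measurable functions $\Psi$ of this record.

### 3.3 The ensemble average

Let $\mathcal F_N$ be generated by all the noise up to e-fold $N$. Fix $N$, put $T'=T\max\theta$, and take $t\ge T'+N\max\theta$.

Averaging $\Psi$ over the unweighted Brownian motions leaves a bounded function $\bar\Psi$ of the central path during the last clock interval of length $T'$. Put $\Phi(z)=\mathbb E_z[U_{T'}\bar\Psi]$. The Markov property gives

$$\mathbb E[U_t\Psi\,|\,\mathcal F_N]=e^{3N-\lambda_1\tau_N}\mathbf 1_{\rm alive}\,(P_{t-T'-\tau_N}\Phi)(z_N).$$

By (5), the last factor tends uniformly to $h(z_N)\pi_1(\Phi)$.

Since $P_t$ is symmetric, the weighted path measure with initial measure $\mu$ is invariant under reversal of clock time. Therefore

$$\pi_1(\Phi)=\int\pi_1(dz_0)\;\mathbb E_{z_0}\Big[U_{T'}\frac{h(z_{\rm final})}{h(z_0)}\,\bar\Psi(\text{reversed path})\Big].$$

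The factor multiplying $\bar\Psi$ is the Girsanov density that adds $h'/h$ to the drift $-b$ per e-fold. The resulting drift is $b+n$, as in (6). Thus $\pi_1(\Phi)=Q(\Psi)$, and as $t\to\infty$,

$$
\mathbb E[\mathcal V_t(\Psi)\,|\,\mathcal F_N]\to M_N\,Q(\Psi),\qquad
M_N=\int_De^{3N-\lambda_1\tau_N}h(z_N)\mathbf 1_{\rm alive}\,d^3x . \tag{13}
$$

### 3.4 A single universe

Different regions are never independent, since $K$ decays only as $1/r$. In place of independence we use Gebelein's inequality [15]. It states that if two jointly Gaussian families have correlation at most $\varrho$ between any two linear functionals, then the same bound holds for any two square-integrable functionals.

Suppose first that $\Psi$ depends on finitely many multipoles. For integer $N$, put

$$\xi_N(x)=\mathbb E[U_t(x)\Psi\,|\,\mathcal F_{N+1}]-\mathbb E[U_t(x)\Psi\,|\,\mathcal F_N].$$

Let $w_N(x)$ be the weight $e^{3N-\lambda_1\tau_N}\mathbf 1_{\rm alive}$, stopped at $N_t(x)$. Put $\gamma=\min(3,\lambda_1\min\theta)>0$. Then

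$$|\xi_N|\le Cw_N,\qquad w_N\le e^{(3-\gamma)N},\qquad \mathbb Ew_N\le C . \tag{14}$$

The first bound follows from (5) and $w_{N+1}\le e^3w_N$. The second is immediate. For the third, stopped paths contribute at most $P_t1$. The others contribute at most $\exp[N(\frac12\partial_z^2-b\partial_z-q)]1$, which is bounded because this Dirichlet operator has principal eigenvalue zero.

Given $\mathcal F_N$, the variable $\xi_N(x)$ is a centered function of the increments of finitely many $W^{lm}(x)$ on $[N,N+1]$. The covariance rate of $W^{lm}(x)$ and $W^{l'm'}(x')$ is a finite combination of spherical Bessel functions, so on this interval it is at most $C/(e^N|x-x'|)$. Put $\Sigma_N=\int_Dw_N\,d^3x$. Gebelein's inequality gives

$$
\mathbb E\Big[\Big(\int_D\xi_N\Big)^2\Big|\,\mathcal F_N\Big]
\le C\iint\frac{w_N(x)w_N(x')}{e^N|x-x'|}\,d^3x\,d^3x'
\le C\,\Sigma_N\Big(R^2e^{-\gamma N}+\frac{\Sigma_N}{R}\Big).
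$$

In the last step we split the inner integral at $e^N|x-x'|=R$ and used the pointwise bound on $w_N$ inside the ball. Choose $R^3=\Sigma_Ne^{\gamma N}$. Jensen's inequality gives $\mathbb E|\int_D\xi_N|\le C|D|^{5/6}e^{-\gamma N/6}$. Summing over e-folds, we obtain, uniformly in $t$,

$$
\mathbb E\,\big|\mathcal V_t(\Psi)-\mathbb E[\mathcal V_t(\Psi)|\mathcal F_N]\big|\le C|D|^{5/6}e^{-\gamma N/6}. \tag{15}
$$

For $\Psi=1$, (13) and (15) show that $M_N$ is Cauchy in $L^1$. They also show that its limit $M$ lies within $C|D|^{5/6}$ of $M_0=|D|h(z_{\rm in})$. The same two equations then give (8) for $\Psi$.

A general bounded $\Psi$ is approximated in $L^1(Q)$ by its conditional expectations $\tilde\Psi$ on $X_0$ and finitely many multipoles. Equation (13) with $N=0$, applied to $|\Psi-\tilde\Psi|$, controls the error. This proves Theorem 1. ∎

## 4 The Amplification Factor

By (4), the exact drift $u=b+n$ of the central history obeys a Riccati equation,

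$$u'+u^2=v^2-b',\qquad v^2=b^2+2q . \tag{16}$$

Dropping the derivatives gives $n=v-b$, which is the saddle-point formula of [1]. We need a bound on its error. Fix $z_1\in I$ and suppose that on $J=[z_e,z_1]$

$$q\ge0,\qquad b\ge2,\qquad \eta\equiv\sup_J\frac{|b'+v'|}{v}\le1 . \tag{17}$$

Then

$$-\eta\le n-(v-b)\le\eta+\frac1{z-z_e}\qquad(z_e<z\le z_1). \tag{18}$$

To see this, put $\chi=u-v$. It satisfies $\chi'=-\chi^2-2v\chi-(b'+v')$ and tends to $+\infty$ at $z_e$.

At a point where $\chi=-a$ with $\eta<a\le2$, we have $\chi'\ge(a-\eta)v>0$. No such level can be crossed downward, which proves the lower bound.

Wherever $\chi>\eta$, we have $(\chi-\eta)'\le-(\chi-\eta)^2$. Every maximal interval on which $\chi>\eta$ must therefore begin at $z_e$. Integrating the inequality proves the upper bound.

## 5 The Nonlinear Shape of Infloids

The picture of [1] suggests what to expect. A worldline at distance $e^L$ shares the noise of the center, and descends with speed $v$, until $s\approx L$. Afterwards it rolls with the classical speed $b$. We now prove that these broken trajectories describe all the worldlines simultaneously.

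For $z\le z_1$, let $\mathcal N(z)=\int_{z_e}^zd\tilde z/b$ be the classical number of remaining e-folds, and put $\mathcal N_1=\mathcal N(z_1)$. The nonlinear curvature perturbation relative to the center is [16]

$$\zeta(y)=\mathcal N(Z_0(y))-\mathcal N(z_0).$$

It increases with the density at $y$. Let $\bar X_s$ solve $d\bar X/ds=v(\bar X)$ with $\bar X_0=z_0$. The broken trajectories give the profile

$$
\bar\zeta(L)=\mathcal N(\bar X_L)-\mathcal N(z_0)-L=\int_0^L\Big(\sqrt{1+2q/b^2}-1\Big)(\bar X_s)\,ds . \tag{19}
$$

To state the error, write $[f]=\sup_J|f|+2\int_J|f'|$ and define

$$
\beta=[1/b]+[1/v]\sup_J\frac vb,\qquad \Gamma=\mathcal N_1+\sup_J(v-b),\qquad \Lambda=2+|I|+\sup_I|b|+\sup_I|q| .
$$

In chaotic inflation $\beta$ is of the order of $\sqrt{\mathcal P_\zeta}$ at $z_1$, and $\Lambda$ is an inverse power of the coupling. Conditions (17) imply $\Gamma\le\Lambda$.

**Theorem 2.** *There is a numerical constant $C_0$ with the following property. Assume (17), and assume $q\ge-3/4$ on $I$. Put $\Delta=C_0\beta\Gamma$. Suppose that*

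$$z_0-z_e\ge C_0\Gamma,\qquad S\ge6\ln\Lambda,\qquad \mathcal N(\bar X_S)\le\mathcal N_1-\Delta .$$

*Then, with $Q_{z_0}$-probability at least $1-C_0/\Lambda$, the following hold for all $|y|\le\Lambda^{-6}e^S$:*

*(i) $Z_s(y)\in I$ for every $s\ge L$;*

*(ii) for $-\mathcal N_1\le s\le L$, one has $Z_s(y)<z_1$ and*

$$\big|\mathcal N(Z_s(y))-\mathcal N(z_0)-s-\bar\zeta(L)\big|<\Delta . \tag{20}$$

In particular $|\zeta(y)-\bar\zeta(L)|<\Delta$ throughout the ball. No worldline in the ball has met the Planck boundary, and each one ends inflation within $\Delta$ e-folds of $s=-\mathcal N(z_0)-\bar\zeta(L)$.

*Proof.* Constants $C$ are now numerical, and $C_0$ is chosen last. Note that $6\ln\Lambda\le S\le\mathcal N_1$, since $v\ge b$. By (A1), (A2) and a union bound, outside an event of probability $Ce^{-\mathcal N_1}\le C/\Lambda$ we have, for all $|y|\le e^S$,

$$
|B_s(y)|\le C\mathcal N_1\quad(|s|\le\mathcal N_1),\qquad |G_s(y)|\le C\mathcal N_1e^{-3(s-L)/4}\quad(s\ge L). \tag{21}
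$$

*The center.* Consider $s\le S$, up to the first exit of $X$ from $(z_e+1,z_1)$. By (18), $|u-v|\le2$ there. Hence $X_s=z_0+\int_0^sv(X)\,d\sigma+w_s$ with $|w|\le C\mathcal N_1$. The deterministic estimate (A3) gives

$$
X_s\ge z_0-C\mathcal N_1,\qquad|\mathcal N(X_s)-\mathcal N(\bar X_s)|\le C\beta\mathcal N_1 . \tag{22}
$$

For large $C_0$ these inequalities exclude an exit. They therefore hold for all $s\le S$, and $|n(X_s)|\le C\Gamma$ in this range.

*Before separation.* Split the monopole integral in (9) at $\sigma=S$. For $\sigma\le S$, substitute $dX-b\,d\sigma=n\,d\sigma+dB(0)$ and integrate the Brownian term by parts. For $\sigma\ge S$, use (10) and $S-L\ge6\ln\Lambda$. Together with (21) and (11), this yields

$$|\delta_s|\le C\Gamma e^{-3(s-L)/4}\qquad(s\ge L). \tag{23}$$

By (22) and (23), $z_e<Z_s(y)<z_1$ for $L\le s\le S$, and

$$|\mathcal N(Z_L(y))-\mathcal N(\bar X_L)|\le C\beta\Gamma .$$

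*After separation.* For $-\mathcal N_1\le s\le L$, equation (7) reads $Z_s=Z_L-\int_s^Lb(Z)\,d\sigma+w_s$, where

$$w_s=B_s(y)-B_L(y)-\int_{\max(s,0)}^LK(e^{-\sigma}|y|)\,n(X_\sigma)\,d\sigma .$$

In this integral $|K|\le e^{\sigma-L}$, so $|w|\le C\Gamma$. Apply (A3) to $-Z$, with time $L-s$. It gives

$$|\mathcal N(Z_s)-\mathcal N(Z_L)+L-s|\le C\beta\Gamma$$

until $Z$ reaches $z_1$. For large $C_0$ this inequality itself prevents $Z$ from reaching $z_1$. This proves (ii).

*The remote past.* It remains to prove (i) for $s>S$, where the center wanders near the Planck boundary. The generator of $X$ sends $1/h$ to $-q/h$. Hence $e^{-3s/4}/h(X_s)$ is a positive supermartingale. For any stopping time $\sigma$, the maximal inequality shows that, except with probability $1/\Lambda$,

$$h(X_s)\ge\Lambda^{-1}e^{-3(s-\sigma)/4}h(X_\sigma)\qquad\text{for all }s\ge\sigma . \tag{24}$$

First take $\sigma=S$. By (4) and (17), $h$ is strictly increasing and convex on $J$. Thus $h(z)/h(X_S)\le(z-z_e)/(X_S-z_e)$ for $z\le X_S$, and (24) gives

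$$X_s-z_e\ge\Lambda^{-1}e^{-3(s-S)/4}.$$

Next let $\sigma$ be the first visit to a point $z_m$ where $h$ is maximal. Since $z_m>z_1$, we have $\sigma>S$. Integrating (4) from $z_m$ gives

$$h'(z)=2bh\Big|_{z_m}^z+2\int_{z_m}^z(q-b')h,\qquad\text{so}\qquad |h'|\le C\Lambda^2h(z_m).$$

Consequently $z_p-z\ge h(z)/(C\Lambda^2h(z_m))$. Before $\sigma$ we have $X_s<z_m$, and after $\sigma$ we can use (24). Combining the two boundaries,

$${\rm dist}(X_s,\partial I)\ge C^{-1}\Lambda^{-3}e^{-3(s-S)/4}\qquad(s\ge S).$$

On the other hand, (23) gives $|\delta_s|\le C\Lambda^{-7/2}e^{-3(s-S)/4}$. This is smaller, because $\Lambda\ge|I|\ge C_0$. ∎

We can now return to a single universe at a finite time.

**Corollary.** *Suppose Theorem 2 applies, with the same $z_1$ and $S$, to all $z_0$ in an open interval. Fix $\epsilon>0$, and consider the volume whose field lies in that interval at time $t$. Conditionally on $M>0$, with probability tending to one as $t\to\infty$, at least a fraction $1-C_0/\Lambda-\epsilon$ of this volume consists of points whose surroundings satisfy (ii), and satisfy (i) back to the initial surface.*

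*Proof.* With (i) restricted to $s\le T$, the event is open in the supremum norm on a compact set. Its indicator is an increasing limit of local observables, so Theorems 1 and 2 give the stated fraction for this restricted event.

Now suppose $A_r\le a$ in (12), with $r=\Lambda^{-6}e^S$. An exit at some $s>T$ requires the center to come within $ae^{-3s/4}$ of $\partial I$.

Consider a clock interval $[j,j+1]$ with $j\le t-2$, and stop the center when it first comes within $d$ of $\partial I$ during this interval. Its weight is then at most $CU_j$. By (5), the remaining factor of the weight has mean at most $Cd$. Such paths therefore contribute at most $Cd$ to $\mathbb EU_t$.

On this interval $s\ge(t-j-1)/\max\theta$, and only intervals with $t-j\ge T\min\theta$ matter. Their total contribution is at most $Cae^{-cT}$, with constants that depend on the model but not on $t$. Take $a$ large, then $T$ large, and apply Markov's inequality. ∎

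## 6 Infloids in the Quartic Theory

Take $V=\lambda\phi^4/4$ and proper time, with $\phi_e=1$ and $V(\phi_p)=1$. Write $H=\alpha\phi^2$, where $\alpha=\sqrt{2\pi\lambda/3}$, and put

$$\kappa^2=\frac{8\sqrt\lambda}{\pi},\qquad \zeta_\kappa(L)=\frac{\sinh\kappa L}{\kappa}-L . \tag{25}$$

**Theorem 3.** *Fix the central value $\phi_0>1$ and let $\lambda\to0$.*

*(a) Let $L_*$ depend on $\lambda$ so that $L_*/\ln(1/\lambda)\to\infty$ and $\nu_*\equiv\kappa^{-1}\sinh\kappa L_*=o(\lambda^{-1/3})$. Then, in $Q_{z_0}$-probability,*

$$\sup_{|y|\le e^{L_*}}\frac{|\zeta(y)-\zeta_\kappa(L)|}{\zeta_\kappa(L_*)}\longrightarrow0 . \tag{26}$$

*(b) Put $\pi\phi_s^2=\pi\phi_0^2+s$. In probability, uniformly on bounded sets of $y$,*

$$
\frac{\zeta(y)}{\alpha}\longrightarrow2\sqrt{6\pi}\int_0^\infty\phi_s^4\big[1-K(e^{-s}|y|)\big]ds-\int_0^\infty\phi_s^3\,d\big[B_s(y)-B_s(0)\big]. \tag{27}
$$

*Proof.* Equation (2) gives

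$$b=\frac{1-2V/3}{\alpha\phi^3},\qquad b'=-\frac{3+2V/3}{2\pi\phi^2},\qquad q'=-\frac{\lambda_1}{\pi\phi}.$$

So (3) holds for small $\lambda$.

We have $\lambda_1\le3H(\phi_p)=2\sqrt{6\pi}$, since no region expands faster. Conversely, the variational principle for (4) reads

$$\lambda_1=\max_\psi\frac{\int\big[(3-\frac12b^2+\frac12b')\psi^2-\frac12\psi'^2\big]dz}{\int\theta\psi^2\,dz},$$

with $\psi$ vanishing at both ends. Take for $\psi$ one arch of a sine, of width $\lambda^{-1/12}$, next to $z_p$. There $b^2$ and $b'$ are $O(\lambda^{1/2})$, and $\theta'=O(\lambda^{1/4})$. Hence $\lambda_1=2\sqrt{6\pi}-O(\lambda^{1/6})$. In particular $q\ge-3/4$ on $I$, and $\Lambda$ is of order $\lambda^{-1/2}$.

(a) Put $\nu=\pi\phi^2$. Choose $z_1$ at $\nu=3\nu_*$, and choose $S$ so that $\bar X_S$ lies at $\nu=2\nu_*$. On $J$ we have $b\to\infty$ and $q>0$, while $b'$ and $v'=(bb'+q')/v$ stay bounded. So (17) holds, with $\eta\to0$. Moreover, on $J$,

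$$\frac{2q}{b^2}=\kappa^2\nu^2\big(1+O(\lambda^{1/6})\big),\qquad\frac{d\mathcal N}{d\nu}=1+O(\lambda^{1/3}).$$

Along $\bar X$, therefore,

$$\frac{d\nu}{ds}=\sqrt{1+\kappa^2\nu^2}\,\big(1+O(\lambda^{1/6})\big).$$

Since $\kappa S=O(\ln(1/\lambda))$, the solution is $\nu=(1+o(1))\,\kappa^{-1}\sinh\kappa(s+\pi\phi_0^2)$, uniformly in $s\le S$. Inserting it in (19) gives $\bar\zeta(L)=\zeta_\kappa(L)+o(\zeta_\kappa(L_*))$, uniformly in $L\le L_*$.

Both $b$ and $v$ are monotone on $J$, and $v-b\le q/b=O(\sqrt\nu)$. Thus

$$\beta=O(\lambda^{1/2}\nu_*^{3/2}),\qquad\Gamma=O(\nu_*),\qquad\Delta=O(\lambda^{1/2}\nu_*^{5/2})=o(\nu_*).$$

Also $z_0-z_e$ is of order $\lambda^{-1/2}\gg\Gamma$, and $S-L_*\ge c\min(\nu_*,\kappa^{-1})\gg\ln\Lambda$. Theorem 2 therefore covers the ball $|y|\le e^{L_*}$, with exceptional probability $O(\sqrt\lambda)$. Finally, $\zeta_\kappa(L_*)\ge c\min(\kappa^2\nu_*^3,\nu_*)$, so

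$$\frac{\Delta}{\zeta_\kappa(L_*)}=O\big(\nu_*^{-1/2}+\lambda^{1/2}\nu_*^{3/2}\big)\to0 .$$

(b) Use the same construction with $L_*=\ln^2\lambda$, so that $\Delta\to0$. By (22) and (18), $n(X_s)=2\sqrt{6\pi}\,\phi_s(1+o(1))$ uniformly for $s\le S$. By (10), the part of the monopole integral beyond $S$ is negligible in the norm of (11). Hence $f$ converges in that norm to

$$f^0_s=\int_s^\infty\Big(2\sqrt{6\pi}\,\phi_\sigma g_\sigma\,d\sigma-d[B_\sigma(y)-B_\sigma(0)]\Big),$$

and $\delta$ stays bounded in it.

The difference quotient of $b$ in (9) is bounded by $1/2$, and on bounded intervals of $s$ it tends to $-3/(2\pi\phi_s^2)$. Equation (9) is also a contraction with the weaker weight $e^{2s/3}$. In that norm dominated convergence applies, so $\delta$ tends to the decaying solution of

$$d\delta=-\frac{3\,\delta}{2\pi\phi_s^2}\,ds+df^0,\qquad\text{that is,}\qquad d(\phi_s^3\delta_s)=\phi_s^3\,df^0_s .$$

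Since $\zeta=\alpha\phi_0^3\delta_0(1+o(1))$, this gives (27). ∎

The second term in (27) is the ordinary Gaussian perturbation. The first is the well, including its smooth core.

For $1\ll L\ll\kappa^{-1}$, the profile (25) reduces to $\kappa^2L^3/6$. This is the law found in [1,2]. It agrees with Eq. (8) of [2], whose normalization is $\delta\rho/\rho=6\zeta/5$. That law fails at $L\sim\kappa^{-1}$, which corresponds to $\phi\sim\lambda^{-1/8}$. Beyond this scale the depth grows as a power of the distance, $\zeta\approx r^\kappa/2\kappa$. Equation (26) holds for all $\phi\ll\lambda^{-1/6}$, that is, well below the threshold of self-reproduction.

## 7 Interpretation and Open Questions

The profile (19) has a simple geometric meaning. Put $L=\ln r$ and introduce the areal radius $R=re^{\bar\zeta}$. Then $d\ln R/d\ln r=v/b$, so for $r>1$

$$
e^{2\bar\zeta}(dr^2+r^2d\Omega^2)=\frac{dR^2}{1+2\mathcal E}+R^2d\Omega^2,\qquad
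\mathcal E=\frac q{b^2}\simeq(\lambda_1\theta-3)\,\mathcal P_\zeta . \tag{28}
$$

This is the spatial metric of a Lemaître–Tolman–Bondi model with energy function $\mathcal E$. The right side is evaluated where $\mathcal N(z)-\mathcal N(z_0)=\ln R$, which is the usual relation between a scale and a field value. Thus $\mathcal E$ is linear in the power spectrum even when the well is strongly nonlinear. Equation (28) describes the smooth profile. Theorem 2 controls $\zeta$ itself, and ordinary fluctuations still contribute to its derivatives.

In a dust model with these data, $1-\Omega$ inside a shell equals $2\mathcal E$ when the shell enters the horizon. It is set by the slope of the well, not by its accumulated depth. For $\lambda=10^{-13}$ and $\nu=60$, the formulas give $2\mathcal E\approx3\times10^{-3}$ and $\bar\zeta\approx3\times10^{-2}$. The value $1-\Omega\sim10^{-1}$, tentatively inferred from the depth in [1], is therefore too large.

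Our theorems concern the model (1), with one slowly rolling field, a fixed coarse-graining length and absorbing boundaries. They condition on a density reached during inflation. Conditioning on the present density would also require the effect of curvature on the later expansion, which we have not treated. We have also not shown that $M>0$ in every realization in which inflation is eternal.

Nothing here selects a time parametrization, and the proper-time measure remains subject to the youngness problem [17]. The results show where that choice enters. The clock affects the surroundings of a point of given density only through the function $q=\lambda_1\theta-3$. For proper time in weakly coupled quartic inflation, the resulting wells are spherical, have the profile (25), and surround almost all of the relevant volume in an individual universe.

## Appendix

We use two standard results for a centered separable Gaussian process [18]. Let $\mathsf n(\epsilon)$ be the covering number of its parameter set in the $L^2$ distance. Dudley's bound is $\mathbb E\sup\le C\int_0^\infty\sqrt{\ln\mathsf n(\epsilon)}\,d\epsilon$. The Borell–TIS inequality says that a finite supremum exceeds its mean by $a$ with probability at most $e^{-a^2/2\sigma^2}$, where $\sigma^2$ is the largest variance. All constants below are numerical.

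**Noise before separation.** For every $j\ge0$ and $a>0$,

$$
\mathbb P\Big(\sup_{|y|\le e^j,\ s\ge j-1}e^{3(s-j)/4}|G_s(y)|>C+a\Big)\le2e^{-ca^2}. \tag{A1}
$$

By scale invariance we may take $j=0$. The inequality $1-K(r)\le r^2/6$ gives, for $|y|,|y'|\le1$ and $s'\ge s$,

$$\mathbb E|G_s(y)-G_{s'}(y')|^2\le Ce^{-2s}\big(|y-y'|^2+s'-s\big).$$

Also $G_s(0)=0$. By Dudley's bound, the expected supremum of $|G|$ over a unit interval starting at $s$ is at most $Ce^{-s}$. These bounds are summable with the weight $e^{3s/4}$, and the Borell–TIS inequality gives (A1).

**Noise on the whole ball.** For $a\ge1$,

$$
\mathbb P\Big(\sup_{|s|\le a,\ |y|\le e^a}|B_s(y)|>Ca\Big)\le e^{-a}. \tag{A2}
$$

The variance is at most $a$, and

$$\mathbb E|B_s(y)-B_{s'}(y')|^2\le2|s-s'|+e^{2a}|y-y'|^2 .$$

Thus $\mathsf n(\epsilon)\le(Ce^{2a}/\epsilon)^5$ up to the diameter, which is at most $2\sqrt a$. Dudley's integral is at most $Ca$, and the Borell–TIS inequality gives (A2).

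**Rolling under a bounded disturbance.** Let $p>0$ be $C^1$ on $J$ and continued as a constant on each side. Suppose

$$x_s=x_0+\int_0^sp(x_\sigma)\,d\sigma+w_s,$$

with $w$ continuous, $w_0=0$ and $|w|\le\omega$. Then

$$\Big|\int_{x_0}^{x_s}\frac{dz}{p}-s\Big|\le\omega\,[1/p]. \tag{A3}$$

Indeed, $\tilde x=x-w$ is strictly increasing, so it can be used as the integration variable:

$$s=\int_{x_0}^{\tilde x_s}\frac{d\tilde x}{p(\tilde x+w)} .$$

Removing $w$ changes the integrand by at most $\int_{\tilde x-\omega}^{\tilde x+\omega}|(1/p)'|$. By Fubini's theorem it changes the integral by at most $2\omega\int_J|(1/p)'|$. Moving the upper limit from $\tilde x_s$ to $x_s$ costs at most $\omega\sup(1/p)$. The sum of these two errors is the right side of (A3).
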